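\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\inpro}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[Parameter-robust solvers for the singular Cahn--Hilliard equation]
{Convergence analysis of parameter-robust solvers for the Cahn--Hilliard equation with singular potentials}
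\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an iterative solver for implicit time steps of the Cahn--Hilliard equation with the logarithmic or the double obstacle potential. Each iteration solves only scalar monotone problems of second order. The solver converges from every initial guess, at a rate that does not depend on the mesh size, the time step, the interface width, or the potential, and no separation from the pure phases is assumed. For the convex splitting scheme with constant mobility on a Delaunay mesh, the error functional contracts by the factor $3/4$. A version with logarithmically many subproblems per iteration contracts by $7/8$, down to any prescribed tolerance. For the associated Newton and active set systems, we obtain a block diagonal preconditioner with condition number below $2.7$. The results extend to shape-regular meshes and nondegenerate mobilities, with explicit constants. The main tool is a nonlinear version of the landscape inequality for $M$-matrices, which replaces a nonlocal Schur complement by a pointwise function.
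\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cahn--Hilliard equation~\cite{CH58} models phase separation in a binary mixture. Let $\D\subset\R^d$ be a bounded polytopal domain, and let $u$ be the difference of the two concentrations. The free energy of the mixture is
\[
\int_\D\Big(\frac{\epsilon^2}{2}|\nabla u|^2+F_\theta(u)-\frac{\theta_0}{2}u^2\Big)\dd x,
\qquad
F_\theta(s):=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],
\]
with $F_\theta(s):=+\infty$ for $|s|>1$. Here, $\epsilon>0$ measures the width of the interfaces, $\theta\ge0$ is the temperature, and $\theta_0>0$ is the critical temperature. The case $\theta>0$ is the Flory--Huggins potential, and $\theta=0$ is the double obstacle potential. Given a mobility $M$ with $0<M_0\le M\le1$, the phase field $u$ and the chemical potential $\mu$ satisfy
\begin{subequations}\label{eq:CH}
\begin{align}
\partial_tu&=\nabla\cdot\big(M(u)\nabla\mu\big),\\
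\mu&\in-\epsilon^2\Delta u+\partial F_\theta(u)-\theta_0u,
\end{align}
\end{subequations}
with homogeneous Neumann or periodic boundary conditions.

The standard schemes for \eqref{eq:CH} treat $F_\theta$ implicitly, which keeps $u$ in $[-1,1]$ and dissipates the energy~\cite{BE92,CE92,CWWW19}. Every time step is then a nonlinear saddle point problem depending on the mesh size $h$, the step $\tau$, and the parameters $\epsilon$ and $\theta$. Its linearisation contains the coefficient $F_\theta''(u)$, which is unbounded near the pure phases and, for $\theta=0$, infinite on an unknown active set. One would like a solver whose rate of convergence is insensitive to all of this.

We first recall what is known for the nonlinear problem. The nonsmooth Schur--Newton methods of Gr\"aser, Kornhuber, and Sack~\cite{GK09,GKS15} converge globally and show mesh-independent behaviour in computations. Semismooth Newton methods are studied in~\cite{BBG11,HHT11}. For $\theta>0$, geometric convergence of preconditioned steepest descent is proved in~\cite{DWW24}, assuming regularity, separation from the pure phases, and a relation between $\tau$ and $h$. An alternating direction method of multipliers converges without such conditions~\cite{LLQ25}, and a linear rate that depends on the mesh is established in~\cite{LLLQ26}. Most recently, Zhu, Wu, and Chen~\cite{ZWC26} obtained a mesh-independent rate for a primal-dual method, provided that $\tau$ is small and the discrete solutions are uniformly separated from $\pm1$. Uniform separation fails in general for $\theta=0$, and it is an open question for $\theta>0$ in three dimensions.

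For the linearised problem, robust preconditioners are available when the potential contributes only a small or constant coefficient; see~\cite{BDN12} and the general theory in~\cite{Zul11}. For the quartic potential, Brenner, Diegel, and Sung~\cite{BDS18} bound the moduli of the preconditioned eigenvalues from above by a constant and from below by a multiple of $\max\{\tau^{1/2},\epsilon\}$. Preconditioners for obstacle potentials are developed and tested in~\cite{BSB14,BCGS26}. Kumar~\cite{Kum17} sets the goal of a rate independent of all parameters, and derives condition number bounds for the system without active nodes. As far as we know, a rate that is uniform in $h$, $\tau$, $\epsilon$, and the potential has not been proved for either the nonlinear or the linearised problem.

This paper proves such a rate for both. Our estimates involve a number $\kappa\ge1$ that depends only on $M_0$ and on the shape regularity of the mesh. It equals $1$ for constant mobility on Delaunay meshes and on standard finite difference grids. For the convex splitting scheme, the results are as follows.
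\begin{enumerate}
\item The nonlinear problem is solved by an iteration whose error functional contracts by the factor $1-1/(4\kappa)$ from every initial guess. The iteration uses a one-parameter family of scalar second-order problems. If the family is sampled at dyadic points only, the factor is $1-1/(8\kappa)$, down to any prescribed tolerance.
\item The linearised problem has a block diagonal preconditioner, made of two scalar second-order operators, with condition number below $2.7\kappa$ for every coefficient and every active set.
\end{enumerate}
The potential may be any convex function of the nodal values. The implicit Euler scheme is also covered when $\tau<4\epsilon^2/\theta_0^2$, with constants that depend on the margin in this inequality. We measure work by the number of scalar second-order problems solved. One of our iterations therefore costs more than one iteration of the Fourier-based methods in~\cite{LLQ25,ZWC26}; the gain is that the rate is unconditional.

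Like the method in~\cite{GK09}, ours eliminates $u$ by solving a second-order problem. This leaves a nonlinear and nonlocal Schur complement for the chemical potential. We replace it by its response to \emph{constant} perturbations, read off node by node. The resulting model is pointwise, and we show that its error is at most a Dirichlet energy, which the mobility term absorbs. In the linear case, the response to a constant is the landscape function of Filoche and Mayboroda~\cite{FM12}, and we use the ground state identity from~\cite{ADFJM19,FMT21}. Approximating an operator by its action on constants is an old device; a close relative of our preconditioner is the one of Herbst and Levitt~\cite{HL21} for density functional theory. The nonlinear inequality (Proposition~\ref{pro:land}) appears to be new. Its proof is a discrete form of the Weierstrass argument with a field of extremals. We also borrow the three-point inequality from the analysis of proximal methods~\cite{CT93}, and the comparison of convex functions up to a dilation from~\cite{AKPS19,CPW21}.

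Section~\ref{sec:prelim} sets up the discrete problem, and Section~\ref{sec:land} proves the landscape inequality. The solver is Algorithm~\ref{alg} in Section~\ref{sec:solver}, and its convergence is Theorem~\ref{the:main}. The preconditioner is analysed in Section~\ref{sec:prec}, where the main result is Theorem~\ref{the:prec}. Section~\ref{sec:ex} contains two examples, and Section~\ref{sec:concl} lists the cases left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Fix weights $m_1,\dots,m_N>0$ and put $|\D|:=\sum_im_i$. The space $\X:=\R^N$ carries the inner product $\inpro yz:=\sum_im_iy_iz_i$, with norm $\norm{\cdot}{}$. Adjoints, gradients, subdifferentials, and convex conjugates refer to this inner product. We write $\one:=(1,\dots,1)$ and $\bar z:=\inpro z\one/|\D|$. Inequalities between vectors are componentwise, and inequalities between operators are in the sense of quadratic forms. If $Q$ is self-adjoint and positive semidefinite, then $\norm zQ^2:=\inpro{Qz}z$. A scalar or a vector used as an operator acts by multiplication.

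A \emph{graph Laplacian} is an operator of the form
\[
(Lz)_i=\frac1{m_i}\sum_jc_{ij}(z_i-z_j),\qquad\text{so that}\qquad\norm zL^2=\sum_{i<j}c_{ij}(z_i-z_j)^2,
\]
where $c_{ij}=c_{ji}\ge0$ and the edges with $c_{ij}>0$ form a connected graph. The smallest positive weight is denoted by $c_{\min}$.

\subsection{The discrete problem}

We use continuous piecewise linear elements on a simplicial mesh, with mass lumping. Thus $m_i$ is the integral of the $i$-th nodal basis function. If $z_h$ is the function with nodal values $z$, define
\[
\inpro{Ay}z:=\int_\D\nabla y_h\cdot\nabla z_h\,\dd x,\qquad
\inpro{A_My}z:=\int_\D M(u_h^k)\nabla y_h\cdot\nabla z_h\,\dd x.
\]
Given $u^k$, a time step consists in solving
\[
u+\tau A_M\mu=u^k,\qquad\mu\in\epsilon^2Au+\partial F_\theta(u)-\theta_0u^\sharp,
\]
where $u^\sharp=u^k$ for convex splitting and $u^\sharp=u$ for the implicit Euler scheme. Set
\[
K:=\epsilon\sqrt\tau A,\qquad C:=\epsilon\sqrt\tau A_M,\qquad w:=\frac{\sqrt\tau}\epsilon\mu,\qquad f:=u^k.
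\]
The step then takes the form
\begin{equation}\label{eq:prob}
u+Cw=f,\qquad w\in Ku+\partial\Phi(u)-\vartheta u,\qquad\text{where }\ \Phi(u):=\sum_im_i\phi_i(u_i).
\end{equation}
For convex splitting, $\vartheta=0$ and $\phi_i(s)=\sqrt\tau\,(F_\theta(s)-\theta_0u_i^ks)/\epsilon$. For the implicit Euler scheme, $\vartheta=\theta_0\sqrt\tau/\epsilon$ and $\phi_i=\sqrt\tau F_\theta/\epsilon$. From now on we study the algebraic problem \eqref{eq:prob}.

\subsection{Assumptions}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:op}
The operators $K$ and $C$ are self-adjoint, and there are a graph Laplacian $L$ and a number $\kappa\ge1$ such that
\begin{equation}\label{eq:equiv}
\kappa^{-1}K\le L\le K,\qquad\kappa^{-1}K\le C\le K.
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:pot}
We have $0\le\vartheta<2$. The functions $\phi_i:\R\to\R\cup\{+\infty\}$ are convex and lower semicontinuous, and there is $\delta_0>0$ such that all of them are finite at $\bar f\pm\delta_0$.
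\end{assumption}

By \eqref{eq:equiv}, the kernel of $C$ consists of the constants. We write $C^{-1}$ for its inverse on vectors of mean zero.

\begin{remark}\label{rem:kappa}
Suppose that the stiffness matrix has nonpositive off-diagonal entries, as on planar Delaunay meshes without obtuse angles opposite the boundary, and on nonobtuse meshes in any dimension. This is the sense in which we use the term Delaunay. Then we may take $L=K$ and $\kappa=1/M_0$. The same holds for the usual finite difference and two-point finite volume schemes.

On a general simplex $S$ of diameter $h_S$, the integral $\int_S|\nabla z_h|^2\dd x$ lies between $c$ and $c'$ times $h_S^{d-2}\sum(z_i-z_j)^2$. The sum runs over the edges of $S$, and $c,c'>0$ depend only on $d$ and the shape regularity. Summing over $S$ gives \eqref{eq:equiv} with $\kappa=\max\{c'/c,1/M_0\}$. Quasi-uniformity is not needed.

For \eqref{eq:CH}, Assumption~\ref{ass:pot} requires that the mean of $u^k$ lie in $(-1,1)$. For the implicit Euler scheme it also requires $\tau<4\epsilon^2/\theta_0^2$, the familiar condition for unique solvability~\cite{BE92,CE92}.
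\end{remark}

\subsection{Solvability and convex conjugates}

We use standard facts of convex analysis~\cite{Roc70}. The next two results are well known, and we include the short proofs.

\begin{proposition}\label{pro:exist}
Problem \eqref{eq:prob} has a solution $(u^*,w^*)$. The vector $u^*$ is unique, and any two choices of $w^*$ differ by a constant.
\end{proposition}

\begin{proof}
If $\bar z=0$, then $2\norm z{}^2\le\norm zC^2+\norm z{C^{-1}}^2\le\norm zK^2+\norm z{C^{-1}}^2$. Since $\vartheta<2$, the functional
\[
\frac12\norm uK^2+\frac12\norm{u-f}{C^{-1}}^2-\frac\vartheta2\norm u{}^2+\Phi(u)
\]
is strongly convex on the hyperplane $\bar u=\bar f$, and has a unique minimiser there. The point $\bar f\one$ is interior to the domain of $\Phi$. Hence $u$ is the minimiser if and only if $\bar u=\bar f$ and
\[
c\one-C^{-1}(u-f)\in Ku+\partial\Phi(u)-\vartheta u
\]
for some $c\in\R$. This is \eqref{eq:prob}, with $w$ equal to the left-hand side.
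\end{proof}

Let $Q$ be self-adjoint and positive definite, let $\Theta$ be proper, convex, and lower semicontinuous, and let $J=\frac12\norm\cdot Q^2+\Theta$. The conjugate $J^*$ is finite and has the Lipschitz gradient $T=(Q+\partial\Theta)^{-1}$. Its Bregman divergence
\[
D_p(\nu):=J^*(p+\nu)-J^*(p)-\inpro{T(p)}\nu
\]
satisfies, for all $p,q,\nu\in\X$,
\begin{equation}\label{eq:three}
D_q(p-q+\nu)=D_q(p-q)+\inpro{T(p)-T(q)}\nu+D_p(\nu).
\end{equation}

\begin{lemma}\label{lem:conj}
Let $u=T(p)$ and $\xi=p-Qu\in\partial\Theta(u)$. For $\nu\in\X$ and $s\in[0,1]$,
\begin{align}
D_p(\nu)&=\max_z\Big\{\inpro\nu z-\frac12\norm zQ^2-\big[\Theta(u+z)-\Theta(u)-\inpro\xi z\big]\Big\},\label{eq:Dmax}\\
D_p(\nu)&\ge\frac12\norm{T(p+\nu)-u}Q^2,\label{eq:Dlow}\\
D_p\big((1-s)\nu\big)&\le(1-s)D_p(\nu)-\frac{s(1-s)}2\norm{T(p+\nu)-u}Q^2.\label{eq:Dconv}
\end{align}
\end{lemma}

\begin{proof}
To obtain \eqref{eq:Dmax}, write $J^*(p+\nu)=\max_z\{\inpro{p+\nu}{u+z}-J(u+z)\}$ and subtract $J^*(p)=\inpro pu-J(u)$. The expression in braces in \eqref{eq:Dmax} is strongly concave with respect to $\norm\cdot Q$, vanishes at $z=0$, and is maximal at $z=T(p+\nu)-u$. This gives \eqref{eq:Dlow}.

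Let $\nu_s=(1-s)\nu$ and $u_s=T(p+\nu_s)$. By \eqref{eq:three} and \eqref{eq:Dlow},
\[
D_p(y)\ge D_p(\nu_s)+\inpro{u_s-u}{y-\nu_s}+\frac12\norm{T(p+y)-u_s}Q^2\qquad\text{for all }y.
\]
Take $y=\nu$ with weight $1-s$ and $y=0$ with weight $s$, and add. The linear terms cancel. Since $(1-s)\norm yQ^2+s\norm zQ^2\ge s(1-s)\norm{y-z}Q^2$ for all $y,z$, we obtain \eqref{eq:Dconv}.
\end{proof}

\section{A nonlinear landscape inequality}\label{sec:land}

In this section, $a>0$ and $\varphi_i:\R\to[0,\infty]$ are convex, lower semicontinuous functions with $\varphi_i(0)=0$. Define
\begin{equation}\label{eq:W}
H(z):=\frac12\norm z{L+a}^2+\sum_im_i\varphi_i(z_i),\qquad W:=H^*,\qquad Z:=\nabla W.
\end{equation}
Then $W(0)=0$ and $Z(0)=0$. We call the responses to constant loads the \emph{nonlinear landscape}, and use them to build a separable function:
\begin{equation}\label{eq:Psi}
\psi(\lambda):=Z(\lambda\one)\quad(\lambda\in\R),\qquad\Psi(\nu):=\sum_im_i\int_0^{\nu_i}\psi_i(\lambda)\,\dd\lambda.
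\end{equation}
If the $\varphi_i$ are quadratic, then $\psi(\lambda)=\lambda\psi(1)$, and $\psi(1)$ is the usual landscape function. We begin with a comparison principle.

\begin{lemma}\label{lem:comp}
If $\lambda\ge0$ and $y-y'\le\lambda\one$, then $Z(y)-Z(y')\le a^{-1}\lambda\one$. In particular, $Z$ is order preserving, and
\begin{equation}\label{eq:lip}
0\le\psi_i(\lambda)-\psi_i(\lambda')\le a^{-1}(\lambda-\lambda')\qquad\text{for }\lambda\ge\lambda'.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=Z(y)$ and $z'=Z(y')$, and let $z-z'$ attain its maximum at the index $i$. We may assume that $z_i>z_i'$. We have $y_i=(Lz)_i+az_i+\xi_i$ with $\xi_i\in\partial\varphi_i(z_i)$, and similarly for $y'$. Since $(L(z-z'))_i\ge0$ and $\xi_i\ge\xi_i'$, it follows that $a(z_i-z_i')\le y_i-y_i'\le\lambda$.
\end{proof}

Hence $\Psi$ is convex. The next proposition shows that it differs from the nonlocal function $W$ by at most a Dirichlet energy, whatever the functions $\varphi_i$ are.

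\begin{proposition}\label{pro:land}
For every $\nu\in\X$,
\begin{equation}\label{eq:land}
W(\nu)\le\Psi(\nu)\le W(\nu)+\frac1{2a^2}\norm\nu L^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_0=\min_i\nu_i$ and $\lambda_1=\max_i\nu_i$. For $\lambda\in[\lambda_0,\lambda_1]$, put
\[
\nu_i^\lambda:=\min\{\nu_i,\lambda\},\qquad S_\lambda:=\{i:\nu_i>\lambda\}.
\]
The path $\nu^\lambda$ joins $\lambda_0\one$ to $\nu$. The functions $\lambda\mapsto W(\lambda\one)$ and $\lambda\mapsto\Psi(\lambda\one)$ vanish at $0$ and have the same derivative $\inpro{\psi(\lambda)}\one$. Therefore,
\begin{equation}\label{eq:start}
W(\lambda_0\one)=\Psi(\lambda_0\one).
\end{equation}
Moreover, for almost every $\lambda\in(\lambda_0,\lambda_1)$,
\begin{equation}\label{eq:dPsi}
\frac\dd{\dd\lambda}\Psi(\nu^\lambda)=\sum_{i\in S_\lambda}m_i\psi_i(\lambda).
\end{equation}

\smallskip\noindent\underline{The first inequality}: Since $\nu^\lambda\le\lambda\one$, Lemma~\ref{lem:comp} gives $Z(\nu^\lambda)\le\psi(\lambda)$. Thus
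\[
\frac\dd{\dd\lambda}W(\nu^\lambda)=\sum_{i\in S_\lambda}m_iZ_i(\nu^\lambda)\le\frac\dd{\dd\lambda}\Psi(\nu^\lambda)
\]
almost everywhere. Integrating and using \eqref{eq:start}, we obtain $W(\nu)\le\Psi(\nu)$.

\smallskip\noindent\underline{The second inequality}: Define
\[
z_i^\lambda:=\psi_i(\nu_i^\lambda),\qquad g(\lambda):=\inpro{\nu^\lambda}{z^\lambda}-H(z^\lambda).
\]
Since $z^{\lambda_0}=\psi(\lambda_0)$, we have $g(\lambda_0)=W(\lambda_0\one)$. By the definition of the conjugate, $g(\lambda_1)\le W(\nu)$.

We next differentiate $g$. The function
\[
\xi_i(\lambda):=\lambda-\big((L+a)\psi(\lambda)\big)_i
\]
is Lipschitz by \eqref{eq:lip}, and $\xi_i(\lambda)\in\partial\varphi_i(\psi_i(\lambda))$. By convexity, the increment $\varphi_i(\psi_i(\lambda'))-\varphi_i(\psi_i(\lambda))$ lies between $\xi_i(\lambda)$ and $\xi_i(\lambda')$ times $\psi_i(\lambda')-\psi_i(\lambda)$. Hence $\varphi_i\circ\psi_i$ is locally Lipschitz, with derivative $\xi_i\psi_i'$ almost everywhere. It follows that $g$ is Lipschitz and that, almost everywhere,
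\[
g'(\lambda)=\sum_{i\in S_\lambda}m_i\psi_i(\lambda)+\sum_{i\in S_\lambda}m_i\psi_i'(\lambda)\Big[\lambda-\big((L+a)z^\lambda\big)_i-\xi_i(\lambda)\Big].
\]
The square bracket equals $((L+a)y)_i$, where $y:=\psi(\lambda)-z^\lambda$. This vector vanishes on $S_\lambda$, and \eqref{eq:lip} gives $0\le y_j\le(\lambda-\nu_j)/a$ for $j\notin S_\lambda$. Consequently,
\[
m_i\big((L+a)y\big)_i=-\sum_{j\notin S_\lambda}c_{ij}y_j\qquad\text{for }i\in S_\lambda.
\]
Using $0\le\psi_i'\le1/a$ and \eqref{eq:dPsi}, we infer that
\[
g'(\lambda)\ge\frac\dd{\dd\lambda}\Psi(\nu^\lambda)-\frac1{a^2}\sum_{(i,j):\,\nu_j\le\lambda<\nu_i}c_{ij}(\lambda-\nu_j).
\]
On integration over $(\lambda_0,\lambda_1)$, each pair with $\nu_j<\nu_i$ contributes $\frac12c_{ij}(\nu_i-\nu_j)^2$ to the last sum. Together with \eqref{eq:start}, this yields
\[
W(\nu)\ge g(\lambda_1)\ge\Psi(\nu)-\frac1{2a^2}\norm\nu L^2.\qedhere
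\]
\end{proof}

\section{The nonlinear solver}\label{sec:solver}

\subsection{The iteration and its well-posedness}

Set
\begin{equation}\label{eq:ab}
a:=1-\frac\vartheta2\in(0,1],\qquad b:=1+\frac\vartheta2=2-a,
\end{equation}
so that $a=b=1$ for convex splitting. From now on, the notation of Lemma~\ref{lem:conj} refers to
\[
J(u):=\frac12\norm u{K+a}^2+\Phi(u),\qquad T=(K+a+\partial\Phi)^{-1}.
\]
We iterate on the variable $p:=w+bu$. Since $b-\vartheta=a$, the inclusion in \eqref{eq:prob} reads $u=T(p)$, and the remaining equation becomes
\begin{equation}\label{eq:G}
G(p):=T(p)+C\big(p-bT(p)\big)-f=0.
\end{equation}
Fix a solution $(u^*,w^*)$ of \eqref{eq:prob} and let $p^*:=w^*+bu^*$.

Given $p$, put $u=T(p)$ and $\xi=p-(K+a)u$. We apply Section~\ref{sec:land} to the functions
\begin{equation}\label{eq:varphi}
\varphi_i(s):=\phi_i(u_i+s)-\phi_i(u_i)-\xi_is,
\end{equation}
which are nonnegative because $\xi\in\partial\Phi(u)$. The landscape $\psi(\lambda)$ is then the solution of
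\begin{equation}\label{eq:psieq}
(L+a)\psi(\lambda)+\partial\Phi\big(u+\psi(\lambda)\big)\ni\xi+\lambda\one.
\end{equation}
The algorithm uses a function $\widehat\Psi(\nu):=\sum_im_i\int_0^{\nu_i}\widehat\psi_i(\lambda)\,\dd\lambda$, and comes in two versions.
\begin{itemize}
\item In the \emph{exact version}, $\widehat\psi:=\psi$. We set $r:=1$ and $\zeta:=0$.
\item In the \emph{dyadic version}, we fix a tolerance $\eta>0$. For $\lambda\ne0$, let $[\lambda]$ be the number $\operatorname{sgn}(\lambda)\,2^n\eta$, where $n\ge0$ is the smallest integer with $2^n\eta\ge|\lambda|$. We set
\[
\widehat\psi_i(\lambda):=\operatorname{sgn}(\lambda)\min\big\{|\lambda|/a,\,|\psi_i([\lambda])|\big\},\qquad r:=2,\qquad\zeta:=\frac{\eta^2|\D|}{8a}.
\]
\end{itemize}
In both versions $\widehat\psi_i$ is nondecreasing, so $\widehat\Psi$ is convex. Finally, let
\begin{equation}\label{eq:sigma}
R:=r\kappa,\qquad\sigma:=\frac{2Rb}{a^3}.
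\end{equation}

\begin{algorithm}[Landscape iteration]\label{alg}
\leavevmode\\
\textbf{Input}: any $p^0\in\X$.\\
\textbf{For} $j=0,1,2,\dots$, with $p=p^j$, \textbf{do}:
\begin{enumerate}
\item Compute $u^j=T(p)$, $w^j=p-bu^j$, and $G(p)=u^j+Cw^j-f$.
\item Form $\widehat\Psi$ from the solutions of \eqref{eq:psieq} with $u=u^j$.
\item Find a minimiser $\nu^j$ of the model
\[
\M_p(\nu):=\inpro{G(p)}\nu+\widehat\Psi(\nu)+\frac\sigma2\norm\nu C^2,
\]
and set $p^{j+1}=p+\nu^j$.
\end{enumerate}
\textbf{Output}: the sequence $(u^j,w^j)$.
\end{algorithm}

There is no line search, and $u^j$ always lies in the domain of $\partial\Phi$. For the logarithmic potential, this means $|u_i^j|<1$.

The error will be measured by
\begin{equation}\label{eq:E}
E(p):=D_{p^*}(p-p^*)+\frac12\norm{p-p^*}C^2.
\end{equation}
When $p$ is fixed, we abbreviate
\begin{equation}\label{eq:abbr}
e:=p-p^*,\qquad v:=T(p)-u^*,\qquad D:=D_{p^*}(e),\qquad X:=\norm v{K+a}^2,\qquad Y:=\norm eC^2.
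\end{equation}
By \eqref{eq:equiv}, \eqref{eq:Dlow}, and $G(p^*)=0$,
\begin{equation}\label{eq:basic}
E(p)=D+\frac Y2,\qquad\norm vC^2\le X\le2D,\qquad G(p)=v+Ce-bCv.
\end{equation}
The first lemma compares the model with the Bregman divergence of $J^*$.

\begin{lemma}\label{lem:model}
For all $p,\nu\in\X$,
\begin{equation}\label{eq:model}
D_p(\nu)\le\widehat\Psi(\nu)\le\frac1RD_p(R\nu)+\frac R{2a^2}\norm\nu C^2+\zeta.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:hat}
\Psi(\nu)\le\widehat\Psi(\nu)\le\frac1r\Psi(r\nu)+\zeta.
\end{equation}
Only the dyadic version needs an argument. For $\lambda>0$, inequality \eqref{eq:lip} gives $\psi_i(\lambda)\le\widehat\psi_i(\lambda)\le\lambda/a$. If $\lambda\ge\eta/2$, then $[\lambda]\le2\lambda$ and so $\widehat\psi_i(\lambda)\le\psi_i(2\lambda)$. Hence, for $s>0$,
\[
\int_0^s\psi_i\,\dd\lambda\le\int_0^s\widehat\psi_i\,\dd\lambda\le\frac{\eta^2}{8a}+\frac12\int_0^{2s}\psi_i\,\dd\lambda.
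\]
The case $s<0$ is symmetric, and \eqref{eq:hat} follows.

Next, let $W$ be given by \eqref{eq:W} and \eqref{eq:varphi}. By \eqref{eq:Dmax},
\[
\frac1\kappa D_p(\kappa\nu)=\max_z\Big\{\inpro\nu z-\frac1{2\kappa}\norm z{K+a}^2-\frac1\kappa\sum_im_i\varphi_i(z_i)\Big\},
\]
and the same formula with $\kappa$ replaced by $1$ gives $D_p(\nu)$. Since $\varphi_i\ge0$ and $\kappa^{-1}(K+a)\le L+a\le K+a$, we obtain
\begin{equation}\label{eq:DW}
D_p(\nu)\le W(\nu)\le\frac1\kappa D_p(\kappa\nu).
\end{equation}
The first inequality in \eqref{eq:model} follows from \eqref{eq:DW}, \eqref{eq:land}, and \eqref{eq:hat}. The same three estimates give
\[
\widehat\Psi(\nu)\le\frac1rW(r\nu)+\frac r{2a^2}\norm\nu L^2+\zeta\le\frac1RD_p(R\nu)+\frac r{2a^2}\norm\nu L^2+\zeta.
\]
It remains to note that $L\le K\le\kappa C$.
\end{proof}

The next lemma shows that the sublevel sets of $E$ are bounded. Its constants do not affect the rate. They enter only the number of dyadic samples, and only through a logarithm.

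\begin{lemma}\label{lem:coer}
Let $z_\pm:=(\bar f\pm\delta_0)\one$, $g:=f+bCu^*$, and
\[
E_\circ:=\max_\pm J(z_\pm)-\min J+\norm{g-\bar f\one}{C^{-1}}^2.
\]
Then $\max_i|p_i|\le\Gamma(E(p))$ for all $p\in\X$, where
\[
\Gamma(s):=\frac{s+E_\circ}{\delta_0|\D|}+2\Big(\frac{\kappa N(s+E_\circ)}{c_{\min}}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F(p):=J^*(p)+\frac12\norm pC^2-\inpro gp$. Since $g=u^*+Cp^*$, we have $E=\mathcal F-\mathcal F(p^*)$. As $E\ge0$, it follows that $\mathcal F(p^*)\le\mathcal F(0)=-\min J$. Now use $J^*(p)\ge\inpro p{z_\pm}-J(z_\pm)$ with the sign of $\bar p$. The vector $g-\bar f\one$ has mean zero, so Young's inequality gives
\[
\delta_0|\D||\bar p|+\frac14\norm pC^2\le E(p)+E_\circ.
\]
Any two indices are joined by a path of fewer than $N$ edges. Hence
\[
|p_i-p_j|^2\le Nc_{\min}^{-1}\norm pL^2\le\kappa Nc_{\min}^{-1}\norm pC^2,
\]
and the claim follows.
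\end{proof}

\begin{proposition}\label{pro:well}
For all $p,\nu\in\X$,
\begin{equation}\label{eq:major}
E(p+\nu)\le E(p)+\M_p(\nu)+b\inpro{Cv}\nu-\frac{\sigma-1}2\norm\nu C^2\le2E(p)+\M_p(\nu).
\end{equation}
Consequently, $\M_p$ has a minimiser, and Algorithm~\ref{alg} is well defined.
\end{proposition}

\begin{proof}
By \eqref{eq:three} and \eqref{eq:basic},
\[
E(p+\nu)=E(p)+\inpro{G(p)+bCv}\nu+D_p(\nu)+\frac12\norm\nu C^2.
\]
The first inequality thus follows from $D_p\le\widehat\Psi$. Since $ab\le1$, we have $\sigma\ge2b^4\ge1+b^2$. Young's inequality and \eqref{eq:basic} then give
\[
b\inpro{Cv}\nu-\frac{\sigma-1}2\norm\nu C^2\le\frac{b^2}{2(\sigma-1)}X\le E(p),
\]
which proves the second inequality. By Lemma~\ref{lem:coer} and \eqref{eq:major}, the continuous function $\M_p$ is coercive.
\end{proof}

\subsection{Implementation of the dyadic version}\label{sub:impl}

All three steps of Algorithm~\ref{alg} consist of problems of the form
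\begin{equation}\label{eq:second}
Qz+\partial\Theta(z)\ni y,\qquad Q\in\{K+a,\ L+a,\ \sigma C\},
\end{equation}
where $\Theta$ is convex and separable. These are scalar monotone problems of second order, like an implicit Allen--Cahn step, and monotone multigrid methods are designed for them~\cite{Kor94,GK09b}. The problems in Step~(2) are independent of each other.

Only finitely many of them have to be solved. For $n\ge0$, let $\M_p^n$ be the model obtained by replacing $\widehat\psi_i(\lambda)$ with $\lambda/a$ for $|\lambda|>2^n\eta$. It uses the $2n+2$ solutions of \eqref{eq:psieq} with $\lambda=\pm\eta,\dots,\pm2^n\eta$. The function $\M_p^n$ is convex, satisfies $\M_p^n\ge\M_p$, and agrees with $\M_p$ on the cube $\{\max_i|\nu_i|\le2^n\eta\}$.

We minimise $\M_p^n$ for $n=0,1,\dots$ and stop as soon as the minimiser lies in the interior of this cube. It is then a local, and hence global, minimiser of $\M_p$. Conversely, suppose that all minimisers of $\M_p$ lie in the interior of the $n$-th cube. Then $\M_p^n$ and $\M_p$ have the same minimum value and the same minimisers, so the procedure stops at the $n$-th stage at the latest. In that case, one iteration of Algorithm~\ref{alg} solves at most $3n+4$ problems of the form \eqref{eq:second}.

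\subsection{Convergence analysis}

The residual $G(p)$ is not the gradient of $E$, because of the term $-bCv$ in \eqref{eq:basic}. We control this term by evaluating the model along the segment from $p$ to $p^*$, where \eqref{eq:Dconv} provides an additional negative multiple of $X$.

\begin{lemma}\label{lem:seg}
With the notation \eqref{eq:abbr}, we have for $0\le s\le1/R$,
\begin{equation}\label{eq:seg}
\M_p(-se)\le sb\inpro{Cv}e-sD-\frac{s(1-Rs)}2X-sY+\frac{s^2}2\Big(\sigma+\frac R{a^2}\Big)Y+\zeta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and Lemma~\ref{lem:model},
\[
\M_p(-se)\le sb\inpro{Cv}e-sY-s\inpro ve+\frac1RD_p(-Rse)+\frac{s^2}2\Big(\sigma+\frac R{a^2}\Big)Y+\zeta.
\]
By \eqref{eq:three} and then \eqref{eq:Dconv}, applied at the point $p^*$,
\[
-s\inpro ve+\frac1RD_p(-Rse)=\frac1R\Big[D_{p^*}\big((1-Rs)e\big)-D\Big]\le-sD-\frac{s(1-Rs)}2X.\qedhere
\]
\end{proof}

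We can now prove the main result.

\begin{theorem}\label{the:main}
Let Assumptions~\ref{ass:op} and~\ref{ass:pot} hold, let $p^0\in\X$ be arbitrary, and put
\[
\rho:=1-\frac{(1-\vartheta/2)^4}{4r\kappa}.
\]
The iterates of Algorithm~\ref{alg} have the following properties.
\begin{enumerate}
\item For all $j\ge0$,
\begin{equation}\label{eq:contr}
E(p^{j+1})\le\rho E(p^j)+\zeta,
\end{equation}
and therefore
\begin{equation}\label{eq:err}
\norm{u^j-u^*}{K+a}^2+\norm{p^j-p^*}C^2\le2\rho^jE(p^0)+\frac{2\zeta}{1-\rho}.
\end{equation}
In particular, if $\kappa=1$ and $\vartheta=0$, then $\rho=3/4$ for the exact version and $\rho=7/8$ for the dyadic version.
\item The computable number $\mathcal G_j:=-\M_{p^j}(\nu^j)$ is a two-sided error estimator:
\begin{equation}\label{eq:post}
\frac12\mathcal G_j\le E(p^j)\le\frac{6\sigma}{a^2}(\mathcal G_j+\zeta).
\end{equation}
\item Given $\delta>0$, run the dyadic version with $\eta^2=a^5\delta^2/(4\kappa)$. Then the left-hand side of \eqref{eq:err} is at most $\delta^2|\D|$ as soon as
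\[
j\ge\frac{8\kappa}{a^4}\ln\frac{4E(p^0)}{\delta^2|\D|}.
\]
Each iteration solves at most $7+3\log_2(1+2\Gamma(\bar E)/\eta)$ problems of the form \eqref{eq:second}, where $\bar E:=\max\{E(p^0),\delta^2|\D|/4\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $p=p^j$, use the notation \eqref{eq:abbr}, and let $\nu$ be any minimiser of $\M_p$.

\smallskip\noindent\underline{Proof of (1)}: Let $t:=a^3/(2R)$, so that $t\le1/R$ and $\sigma t=b$. Since $\M_p-\frac\sigma2\norm\cdot C^2$ is convex and $\nu$ minimises $\M_p$,
\[
\M_p(\nu)\le\M_p(-te)-\frac\sigma2\norm{\nu+te}C^2.
\]
We insert this into the first inequality of \eqref{eq:major} and drop the last term there, to obtain
\[
E(p+\nu)\le E(p)+\M_p(-te)-tb\inpro{Cv}e+\Big[b\inpro{Cv}{\nu+te}-\frac\sigma2\norm{\nu+te}C^2\Big].
\]
The square bracket is at most $b^2X/(2\sigma)=btX/2$. We now apply Lemma~\ref{lem:seg} with $s=t$. The terms containing $\inpro{Cv}e$ cancel, and $2-b=a$ gives
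\[
E(p+\nu)\le(1-t)D+\frac t2(b-1+Rt)X+\Big(1-at+\frac{Rt^2}{a^2}\Big)\frac Y2+\zeta.
\]
The coefficient of $X$ is nonnegative and $X\le2D$. Hence the first two terms are at most $(1-at+Rt^2)D$. Since $a\le1$, we conclude that
\[
E(p+\nu)\le\Big(1-at+\frac{Rt^2}{a^2}\Big)E(p)+\zeta=\Big(1-\frac{a^4}{4R}\Big)E(p)+\zeta.
\]
This is \eqref{eq:contr}. Estimate \eqref{eq:err} follows by induction, because $X+Y\le2E(p)$.

\smallskip\noindent\underline{Proof of (2)}: The first inequality follows from \eqref{eq:major} and $E(p+\nu)\ge0$. For the second, we use $\inpro{Cv}e\le(X+Y)/2$ and $X\le2D$ in \eqref{eq:seg}. As $R\le R/a^2\le\sigma/2$, this gives
\[
\M_p(-se)\le-s(a-Rs)D-s\Big(a-\sigma s-\frac{Rs}{a^2}\Big)\frac Y2+\zeta\le-s\Big(a-\frac32\sigma s\Big)E(p)+\zeta
\]
for $0\le s\le1/R$. The admissible choice $s=a/(3\sigma)$ yields $\mathcal G_j\ge a^2E(p)/(6\sigma)-\zeta$.

\smallskip\noindent\underline{Proof of (3)}: Here $1-\rho=a^4/(8\kappa)$ and $\zeta/(1-\rho)=\delta^2|\D|/4$. The first claim thus follows from \eqref{eq:err} and $\rho^j\le\exp(-j(1-\rho))$. By the proof of (1) and induction, $E(p)\le\bar E$ and $E(p+\nu)\le\bar E$ for every minimiser $\nu$ of $\M_p$. Lemma~\ref{lem:coer} then gives $\max_i|\nu_i|\le2\Gamma(\bar E)$. The procedure of Section~\ref{sub:impl} therefore stops with $n\le1+\log_2(1+2\Gamma(\bar E)/\eta)$. This completes the proof.
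\end{proof}

\begin{remark}
The chemical potential is controlled as well, since
\[
\norm{w^j-w^*}C\le\norm{p^j-p^*}C+2\norm{u^j-u^*}K.
\]
The initial error satisfies $E(p^0)\le\frac12\norm{p^0-p^*}{C+1/a}^2$, by \eqref{eq:Dmax}. Finally, the proof uses no information on $f$ other than its mean. It therefore applies to the stabilised BDF2 scheme of~\cite{CWWW19}, whose steps take the form \eqref{eq:prob} with $\vartheta=0$ after rescaling.
\end{remark}

\section{Preconditioning of the linearised problem}\label{sec:prec}

Let $\vartheta=0$; the general case is treated in Remark~\ref{rem:theta}. Newton and active set methods for \eqref{eq:prob} lead to linear systems with a coefficient $V\in[0,\infty]^N$. Here $V_i=\phi_i''(u_i)$ at a smooth point and $V_i=\infty$ at an active node. We allow an arbitrary $V$ for which $\I:=\{i:V_i<\infty\}$ is nonempty. Let $\X_\I$ be the space of vectors vanishing outside $\I$, and let $P$ be the orthogonal projection onto it. The system operator is
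\[
\mathcal A:=\begin{pmatrix}P(K+V)&-P\\-1&-C\end{pmatrix},
\]
which is self-adjoint on $\X_\I\times\X$. Define the landscape function $\ell\in\X_\I$ and the preconditioner by
\begin{equation}\label{eq:ell}
P(L+V+1)\ell=P\one,\qquad\mathcal P:=\begin{pmatrix}B&0\\0&C+\ell\end{pmatrix},\qquad B:=P(K+V+1).
\end{equation}
The vector $\ell$ is $\psi(1)$ in \eqref{eq:Psi} for $a=1$ and $\varphi_i(s)=V_is^2/2$, understood as the indicator function of $\{0\}$ when $V_i=\infty$. Hence $0\le\ell\le\one$ by \eqref{eq:lip}. If $\ell_i=0$ for some $i\in\I$, then $((L+V+1)\ell)_i\le0$, contrary to \eqref{eq:ell}. Thus $\ell_i>0$ on $\I$, and $\mathcal P$ is positive definite.

The following lemma rests on the ground state identity of landscape theory~\cite{ADFJM19,FMT21}.

\begin{lemma}\label{lem:gs}
For all $u\in\X_\I$ and $w\in\X$,
\[
|\inpro uw|\le\norm uB\norm w\ell,\qquad\norm{\ell w}B^2\le\kappa\norm w\ell^2+\kappa^2\norm wC^2.
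\]
\end{lemma}

\begin{proof}
Let $B_0:=P(L+V+1)$, so that $B_0\le B\le\kappa B_0$ on $\X_\I$. The identity
\[
(\ell_iw_i-\ell_jw_j)^2=(\ell_i-\ell_j)(\ell_iw_i^2-\ell_jw_j^2)+\ell_i\ell_j(w_i-w_j)^2
\]
and \eqref{eq:ell} give
\begin{equation}\label{eq:gs}
\norm{\ell w}{B_0}^2=\norm w\ell^2+\sum_{i<j}c_{ij}\ell_i\ell_j(w_i-w_j)^2.
\end{equation}
Every $u\in\X_\I$ can be written as $\ell w'$. Hence \eqref{eq:gs} shows that $\sum_{i\in\I}m_iu_i^2/\ell_i\le\norm uB^2$, and the first claim follows by the Cauchy--Schwarz inequality. The last sum in \eqref{eq:gs} is at most $\norm wL^2\le\kappa\norm wC^2$, which gives the second claim.
\end{proof}

\begin{theorem}\label{the:prec}
Under Assumption~\ref{ass:op}, for every $V$ as above, the spectrum of $\mathcal P^{-1}\mathcal A$ is contained in
\[
\Big[-1,-\frac3{5\kappa}\Big]\cup\Big[\frac1{\sqrt2},\frac{1+\sqrt5}2\Big].
\]
In particular, the ratio of the largest to the smallest modulus of an eigenvalue is less than $2.7\kappa$.
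\end{theorem}

\begin{proof}
The eigenvalues are the critical values of the quotient $\mathfrak a/\mathfrak p$, where
\[
\mathfrak a(u,w):=\norm u{K+V}^2-2\inpro uw-\norm wC^2,\qquad\mathfrak p(u,w):=\norm uB^2+\norm wC^2+\norm w\ell^2.
\]

\smallskip\noindent\underline{Outer bounds}: Let $x=\norm uB$ and $y=\norm w\ell$. By Lemma~\ref{lem:gs},
\[
-\mathfrak p\le-2xy-\norm wC^2\le\mathfrak a\le x^2+2xy\le\frac{1+\sqrt5}2(x^2+y^2)\le\frac{1+\sqrt5}2\,\mathfrak p.
\]

\smallskip\noindent\underline{Positive eigenvalues}: Let $w=-su$ with $s\in(0,1)$. Since $C\le K$ and $\ell\le\one$,
\begin{equation}\label{eq:pos}
\mathfrak a\ge(1-s^2)\norm u{K+V}^2+2s\norm u{}^2,\qquad\mathfrak p\le(1+s^2)\norm uB^2.
\end{equation}
For $s=\sqrt2-1$ we have $1-s^2=2s$ and $2s/(1+s^2)=1/\sqrt2$. Hence $\mathfrak a\ge\mathfrak p/\sqrt2$ on a subspace of dimension $|\I|$.

\smallskip\noindent\underline{Negative eigenvalues}: Let $u=\ell w/(2\kappa)$. By Lemma~\ref{lem:gs},
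\[
\norm uB^2\le\frac1{4\kappa}\norm w\ell^2+\frac14\norm wC^2.
\]
Therefore,
\[
\mathfrak a\le\norm uB^2-\frac1\kappa\norm w\ell^2-\norm wC^2\le-\frac3{4\kappa}\norm w{C+\ell}^2,\qquad\mathfrak p\le\frac54\norm w{C+\ell}^2.
\]
Hence $\mathfrak a\le-3\mathfrak p/(5\kappa)$ on a subspace of dimension $N$.

\smallskip
By the min-max principle, at least $|\I|$ eigenvalues are not smaller than $1/\sqrt2$, and at least $N$ eigenvalues are not larger than $-3/(5\kappa)$. As there are $|\I|+N$ eigenvalues in total, the proof is complete.
\end{proof}

\begin{remark}\label{rem:theta}
If $0<\vartheta<2$, then $\vartheta\norm u{}^2$ is subtracted from $\mathfrak a$. We keep the same preconditioner. Both upper bounds for $\mathfrak a$ remain valid, and the outer lower bound becomes $-(1+\vartheta)\mathfrak p$. In \eqref{eq:pos} we take $s=1-a/2$, with $a$ from \eqref{eq:ab}, so that $1-s^2\ge3a/4$ and $2s-\vartheta=a$. The spectrum then lies in $[-3,-3/(5\kappa)]\cup[3a/8,(1+\sqrt5)/2]$.
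\end{remark}

\begin{remark}
For $\kappa=1$, the standard bound for MINRES~\cite{Gre97} shows that $2j$ steps reduce the preconditioned residual by a factor of at most $2\,(0.46)^j$. Setting up $\mathcal P$ takes one scalar solve. For general $\kappa$, the blocks of $\mathcal P$ are spectrally equivalent to $P(L+V+1)$ and $L+\ell$. After multiplication by the mass matrix, these are symmetric and diagonally dominant, so nearly linear time solvers apply to them~\cite{ST14}.
\end{remark}

\section{Examples}\label{sec:ex}

In both examples, $K=C=L$ and $\vartheta=0$.

\subsection{Example 1 (sharpness of the spectral bounds)}

Let $V=V_0\one$ be constant, so that $\ell=\one/(1+V_0)$. An eigenvalue $x$ of $L$ contributes the two eigenvalues of
\[
\begin{pmatrix}x+V_0+1&0\\0&x+(1+V_0)^{-1}\end{pmatrix}^{-1}\begin{pmatrix}x+V_0&-1\\-1&-x\end{pmatrix}.
\]
For $V_0=0$, these are $\pm1$ if $x=0$, and $\pm1/\sqrt2$ if $x=1$. For $x=0$ and $V_0\to\infty$, they tend to $(1\pm\sqrt5)/2$. Thus three of the four endpoints in Theorem~\ref{the:prec} are sharp, and $3/5$ cannot be replaced by a number larger than $(\sqrt5-1)/2\approx0.618$.

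\subsection{Example 2 (failure of simpler weights)}

One might try to replace $\ell$ in \eqref{eq:ell} by the constant $\one$, or by the pointwise value $(1+V)^{-1}$. Neither choice is robust. Take a periodic one-dimensional grid with an even number of nodes, and
\[
(Lz)_i=c\,(2z_i-z_{i-1}-z_{i+1}),\qquad c=\epsilon\sqrt\tau/h^2.
\]
Let $V_i=0$ for even $i$ and $V_i=\infty$ for odd $i$, and let $\chi$ be the indicator vector of the even nodes. Both weights are at least $\chi$. Let $\mathcal P'$ be either of the resulting preconditioners.

For $z=(\chi/(2c),\one)$ we have $\mathcal Az=(0,-\chi/(2c))$, and so
\[
\norm{\mathcal Az}{(\mathcal P')^{-1}}\le\frac{\norm\chi{}}{2c},\qquad\norm z{\mathcal P'}\ge\norm\chi{}.
\]
Hence $(\mathcal P')^{-1}\mathcal A$ has an eigenvalue of modulus at most $1/(2c)$. The Rayleigh quotient of $(\chi,0)$ is $2c/(2c+1)$. The condition number is therefore at least $4c^2/(2c+1)$, which grows like $h^{-2}$. The landscape function $\ell=\chi/(2c+1)$ detects the neighbouring active nodes, and gives a condition number below $2.7$.

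\section{Conclusion}\label{sec:concl}

An implicit step of the Cahn--Hilliard equation with an arbitrary convex singular potential can be solved through scalar second-order problems, at a rate that is independent of the mesh size, the time step, the interface width, and the potential. The same uniformity holds for the linearised systems. Both results come from replacing the Schur complement by its response to constant loads.

The analysis assumes a lumped mass matrix, a mobility bounded away from zero, and exact solution of the subproblems \eqref{eq:second}. It does not cover degenerate mobilities, for which \eqref{eq:equiv} fails. Nor does it cover multicomponent systems on the Gibbs simplex, for which Lemma~\ref{lem:comp} is not available. These cases, and a computational comparison with existing solvers, are left for future work.

\begin{thebibliography}{99}

\bibitem{AKPS19} D.~Adil, R.~Kyng, R.~Peng, and S.~Sachdeva. Iterative refinement for $\ell_p$-norm regression. In \emph{Proc. SODA}, 2019.

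\bibitem{ADFJM19} D.~N. Arnold, G.~David, M.~Filoche, D.~Jerison, and S.~Mayboroda. Localization of eigenfunctions via an effective potential. \emph{Comm. Partial Differential Equations}, 44, 2019.

\bibitem{BBG11} L.~Blank, M.~Butz, and H.~Garcke. Solving the Cahn--Hilliard variational inequality with a semi-smooth Newton method. \emph{ESAIM Control Optim. Calc. Var.}, 17, 2011.

\bibitem{BE92} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part II: Numerical analysis. \emph{European J. Appl. Math.}, 3, 1992.

\bibitem{BCGS26} J.~Bosch, P.~\c{C}ilo\u{g}lu, C.~Greif, and M.~Stoll. Preconditioning for diffuse interface tumor growth models. arXiv:2608.25537, 2026.

\bibitem{BSB14} J.~Bosch, M.~Stoll, and P.~Benner. Fast solution of Cahn--Hilliard variational inequalities using implicit time discretization and finite elements. \emph{J. Comput. Phys.}, 262, 2014.

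\bibitem{BDN12} P.~Boyanova, M.~Do-Quang, and M.~Neytcheva. Efficient preconditioners for large scale binary Cahn--Hilliard models. \emph{Comput. Methods Appl. Math.}, 12, 2012.

\bibitem{BDS18} S.~C. Brenner, A.~E. Diegel, and L.-Y. Sung. A robust solver for a mixed finite element method for the Cahn--Hilliard equation. \emph{J. Sci. Comput.}, 77, 2018.

\bibitem{CH58} J.~W. Cahn and J.~E. Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.}, 28, 1958.

\bibitem{CT93} G.~Chen and M.~Teboulle. Convergence analysis of a proximal-like minimization algorithm using Bregman functions. \emph{SIAM J. Optim.}, 3, 1993.

\bibitem{CPW21} L.~Chen, R.~Peng, and D.~Wang. 2-norm flow diffusion in near-linear time. In \emph{Proc. FOCS}, 2021.

\bibitem{CWWW19} W.~Chen, C.~Wang, X.~Wang, and S.~M. Wise. Positivity-preserving, energy stable numerical schemes for the Cahn--Hilliard equation with logarithmic potential. \emph{J. Comput. Phys. X}, 3, 2019.

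\bibitem{CE92} M.~I.~M. Copetti and C.~M. Elliott. Numerical analysis of the Cahn--Hilliard equation with a logarithmic free energy. \emph{Numer. Math.}, 63, 1992.

\bibitem{DWW24} A.~E. Diegel, C.~Wang, and S.~M. Wise. Convergence analysis of a preconditioned steepest descent solver for the Cahn--Hilliard equation with logarithmic potential. arXiv:2401.16316, 2024.

\bibitem{FM12} M.~Filoche and S.~Mayboroda. Universal mechanism for Anderson and weak localization. \emph{Proc. Natl. Acad. Sci. USA}, 109, 2012.

\bibitem{FMT21} M.~Filoche, S.~Mayboroda, and T.~Tao. The effective potential of an $M$-matrix. \emph{J. Math. Phys.}, 62, 2021.

\bibitem{GK09b} C.~Gr\"aser and R.~Kornhuber. Multigrid methods for obstacle problems. \emph{J. Comput. Math.}, 27, 2009.

\bibitem{GK09} C.~Gr\"aser and R.~Kornhuber. Nonsmooth Newton methods for set-valued saddle point problems. \emph{SIAM J. Numer. Anal.}, 47, 2009.

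\bibitem{GKS15} C.~Gr\"aser, R.~Kornhuber, and U.~Sack. Nonsmooth Schur--Newton methods for multicomponent Cahn--Hilliard systems. \emph{IMA J. Numer. Anal.}, 35, 2015.

\bibitem{Gre97} A.~Greenbaum. \emph{Iterative Methods for Solving Linear Systems}. SIAM, 1997.

\bibitem{HL21} M.~F. Herbst and A.~Levitt. Black-box inhomogeneous preconditioning for self-consistent field iterations in density functional theory. \emph{J. Phys.: Condens. Matter}, 33, 2021.

\bibitem{HHT11} M.~Hinterm\"uller, M.~Hinze, and M.~H. Tber. An adaptive finite-element Moreau--Yosida-based solver for a non-smooth Cahn--Hilliard problem. \emph{Optim. Methods Softw.}, 26, 2011.

\bibitem{Kor94} R.~Kornhuber. Monotone multigrid methods for elliptic variational inequalities I. \emph{Numer. Math.}, 69, 1994.

\bibitem{Kum17} P.~Kumar. Preconditioners for saddle point problems on truncated domains in phase separation modelling. arXiv:1709.10339, 2017.

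\bibitem{LLLQ26} R.~Li, S.~Liang, X.~Liu, and Z.~Qiao. Resolving logarithmic singularities in structurally symmetric multi-component Cahn--Hilliard equations: An alternating direction method of multipliers approach. arXiv:2612.05404, 2026.

\bibitem{LLQ25} R.~Li, S.~Liang, and Z.~Qiao. Overcoming logarithmic singularities in the Cahn--Hilliard equation with Flory--Huggins potential: An unconditionally convergent ADMM approach. arXiv:2506.09361, 2025.

\bibitem{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{ST14} D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35, 2014.

\bibitem{ZWC26} H.~Zhu, H.~Wu, and W.~Chen. A fully decoupled, linearly convergent primal-dual hybrid gradient solver for the Cahn--Hilliard equation with Flory--Huggins potential. arXiv:2612.28155, 2026.

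\bibitem{Zul11} W.~Zulehner. Nonstandard norms and robust estimates for saddle point problems. \emph{SIAM J. Matrix Anal. Appl.}, 32, 2011.

\end{thebibliography}

\end{document}
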